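\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[DIF$\ne$DEF for real Campedelli surfaces]
{A short proof of DIF$\ne$DEF for real Campedelli surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kharlamov and Kulikov that there
are eight real Campedelli surfaces which are equivariantly diffeomorphic
and lie in eight different real deformation classes. It uses neither the
classification of Campedelli surfaces nor the theory of smoothings of
singularities.
\end{abstract}

\maketitle

\section*{Introduction}

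The real DIF=DEF problem asks whether, inside one complex deformation
class, the differential topology of complex conjugation determines a real
surface up to real deformation.

By a \emph{real surface} we mean a pair $(X,c)$, where $X$ is a compact
complex surface and $c$ is an anti-holomorphic involution. A \emph{real
deformation} is a proper holomorphic submersion $Z\to D$ of a threefold
onto a disc, together with an anti-holomorphic involution of $Z$ covering
the conjugation of $D$. Its fibers over real points are real surfaces.
\emph{Deformation equivalence} is the equivalence relation generated by
being isomorphic to two such fibers. Deformation equivalent real surfaces
are equivariantly diffeomorphic, and a complex deformation class for which
the converse holds is called \emph{quasi-simple}.

Rational, $K3$, and Enriques surfaces are quasi-simple, see
\cite{DK}, \cite{Ni}, \cite{DIK}. The first counterexamples are due to
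V.~Kharlamov and Vik.~Kulikov \cite{KK}. They are \emph{Campedelli
surfaces}, which here, as in \cite{KK}, means minimal surfaces of general
type with $p_g=q=0$, $K^2=2$, and $\pi_1\simeq(\mathbb Z/2\mathbb Z)^3$.
We reprove their theorem in its stronger form \cite[Section~4.2]{KK}:
\emph{Campedelli surfaces are not quasi-simple; moreover, one complex
deformation class contains eight real Campedelli surfaces which are
equivariantly diffeomorphic, while no two of them are deformation
equivalent} (Theorem~\ref{main}).

To separate the deformation classes, Kharlamov and Kulikov start from
Miyaoka's classification \cite{Mi}, describe the moduli space by
arrangements of seven lines, analyze how real deformations pass through
surfaces with nodal canonical models, and compare the polygons of eight
arrangements. Their diffeomorphisms come from Manetti's work on smoothings
\cite{Ma}, which rests on Bonahon's theorem on diffeomorphisms of lens
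spaces \cite{Bo}.

Our examples are modeled on theirs. In particular, the idea of perturbing
an arrangement with four triple points, over which the surface has no real
points, belongs to \cite{KK}. What changes is both halves of the proof. The
deformation classes are separated by the signs of seven $3\times3$
determinants, which are defined directly in $H^0(X,2K_X)$ and never vanish.
The diffeomorphisms are given by one explicit family of smooth submanifolds
of $\PP^6$.

Apart from textbook surface theory \cite{BHPV}, we use three general facts
on proper submersions. The plurigenera of compact complex surfaces are
invariant under deformations (Iitaka \cite{Ii}). If the spaces of fiberwise
sections of a holomorphic line bundle have constant dimension, they form a
vector bundle over the base (Grauert, see \cite{BHPV}). If a finite group
acts fiberwise and the base is connected, the fibers are equivariantly
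diffeomorphic (Ehresmann's theorem, proved by parallel transport for an
invariant metric).

Section~1 proves that the determinants do not vanish, and Section~2 turns
their signs into a deformation invariant. The examples and the
diffeomorphisms are constructed in Section~3. In Section~4 the invariant is
computed, and Section~5 contains two remarks.

\section{Bicanonical sections of Campedelli surfaces}

\subsection{Fano triples}
Let $G=\{\pm1\}^3$. We number its nontrivial characters as follows: for
$e=(e_1,e_2,e_3)\in G$,
$$
(\alpha_1(e),\dots,\alpha_7(e))=
(e_1,\ e_2,\ e_3,\ e_1e_2e_3,\ e_1e_3,\ e_2e_3,\ e_1e_2).
$$
Call $\{i,j,k\}$ a \emph{Fano triple} if $\alpha_i\alpha_j\alpha_k=1$. The
Fano triples are
$$
127,\quad 347,\quad 567,\qquad 135,\quad 245,\quad 236,\quad 146,
$$
and $\operatorname{Aut}G$ permutes them transitively. For each Fano triple
$T$ there is a unique $g_T\in G$ such that $\alpha_k(g_T)=1$ for $k\in T$
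and $\alpha_k(g_T)=-1$ for $k\notin T$. These are all the nontrivial
elements of $G$. Note also that $\prod_{k\notin T}\alpha_k=1$.

\subsection{Seven bases}
Let $X$ be a Campedelli surface and $\pi:Y\to X$ its universal covering.
Identify the covering group with $G$. The class $K_Y$ is nef, $K_Y^2=16$,
and $q(Y)=0$. The space $V=H^0(X,2K_X)=H^0(Y,2K_Y)^G$ has dimension
$K_X^2+\chi(\OO_X)=3$.

The eigensheaves of $\pi_*\OO_Y(K_Y)$ are twists of $\OO_X(K_X)$ by torsion
line bundles, so each has Euler characteristic $1$. Since $H^1(Y,K_Y)=0$
and $H^2(Y,K_Y)$ is the trivial one-dimensional representation, we get
$$
H^0(Y,K_Y)=\CC\omega_1\oplus\dots\oplus\CC\omega_7,\qquad
e^*\omega_k=\alpha_k(e)\,\omega_k .
$$
All the squares $\omega_k^2$ belong to $V$.

\begin{lem}\label{basis}
For every Fano triple $\{i,j,k\}$, the squares
$\omega_i^2,\omega_j^2,\omega_k^2$ form a basis of $V$.
\end{lem}

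The divisibility argument in Step~1 below is a known one; compare
Mendes Lopes, Pardini, and Reid \cite[Section~3.1]{MPR}.

\begin{proof}
It suffices to treat the triple $127$. Put $g=g_{127}$, and suppose that
the three squares are linearly dependent. The image of
$(\omega_1:\omega_2:\omega_7)$ is irreducible, lies on a diagonal conic,
and lies on no line. So this conic $C$ is smooth, and we have a dominant
equivariant map $f:Y\dashrightarrow C\simeq\PP^1$. The kernel of the action
of $G$ on $C$ is $\{1,g\}$. Write $f=(s_0:s_1)$, where
$s_0,s_1\in H^0(Y,F)$ span a pencil without fixed components. Then
$$
\omega_k=u\,q_k(s_0,s_1)\quad(k=1,2,7),\qquad K_Y\sim 2F+\Delta .
$$
Here $q_1,q_2,q_7$ are pairwise coprime and form a basis of the binary
quadratic forms, and $\Delta=\operatorname{div}u\ge0$ is the common part of
the divisors of $\omega_1,\omega_2,\omega_7$.

\emph{Step 1: $f$ is a morphism, $K_YF=8$, and $h^0(\Delta)=1$.}
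As $K_Y$ and $F$ are nef, $16\ge 2K_YF\ge4F^2$. The group $G$ acts freely
on the base scheme of the pencil, so its length $F^2$ is divisible by $8$.
Hence $F^2=0$ and $f$ is a morphism. The divisor $\Delta$ is $G$-invariant,
so $2F\sim\pi^*A$ for some divisor $A$ on $X$. Since $A^2=0$, the number
$K_XA$ is even, and $K_YF=4K_XA$ is divisible by $8$. Moving curves have
positive canonical degree. Therefore $K_YF=8$, $K_Y\Delta=0$, and $\Delta$
does not move.

\emph{Step 2: the fibers of $f$ are connected.}
In the Stein factorization $Y\to B\to C$ the curve $B$ is rational, because
$q(Y)=0$. Since $PGL_2(\CC)$ has no subgroup isomorphic to $G$, the action
of $G$ on $B$ has a nontrivial kernel, which must be $\{1,g\}$. Let $d$ be
the degree of $B\to C$. The form $\omega_1$ vanishes on the pull-back of a
divisor of degree $2d$ on $B$. Multiplying it by rational functions on $B$
we obtain $2d+1$ independent $g$-invariant holomorphic forms. The space of
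such forms is spanned by $\omega_1,\omega_2,\omega_7$, so $d=1$.

\emph{Step 3: the other four forms.}
A general fiber of $f$ has genus $5$, and $g$ acts on it freely, with
quotient of genus $3$. So the $g$-anti-invariant summand $E$ of
$f_*\OO_Y(K_Y)$ is a vector bundle of rank $2$ on $\PP^1$. Its space of
sections has the basis $\omega_3,\dots,\omega_6$. Since $h^0(\Delta)=1$, a
canonical form vanishing on two fibers equals $u\,q(s_0,s_1)$ for a
quadratic form $q$, and so is $g$-invariant. Thus $h^0(E(-2))=0$ and
$h^0(E)=4$, which forces $E\simeq\OO(1)\oplus\OO(1)$.

Take a basis $r_0,r_1$ of $H^0(E(-1))\subset H^0(Y,K_Y-F)$. The four
products $s_ar_b$ form a basis of $H^0(E)$. The ratio $r_0/r_1$ is
nonconstant on a general fiber, so
$(s,r):Y\dashrightarrow\PP^1\times\PP^1$ is dominant. Hence, up to a
factor, $\omega_3,\dots,\omega_6$ satisfy only one quadratic relation,
namely the Segre relation. Their four squares therefore span the
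three-dimensional space $V$. In particular, $\omega_1^2=P_1(s,r)$ and
$\omega_2^2=P_2(s,r)$ for some nonzero forms $P_1,P_2$ of bidegree $(2,2)$.
By dominance, $P_1q_2^2=P_2q_1^2$ is an identity of polynomials. So $q_1^2$,
which has degree $4$ in $s$, divides $P_1$. This is a contradiction.
\end{proof}

\section{Deformation invariants of real Campedelli surfaces}

\subsection{Signs and distinguished triples}
Call a real structure $c$ on $X$ \emph{pure} if it lifts to an involution
$\tilde c$ of $Y$ commuting with $G$. Then all eight lifts $e\tilde c$,
$e\in G$, have this property.

The anti-linear involution $\omega\mapsto\overline{\tilde c^{\,*}\omega}$
preserves each line $\CC\omega_k$. Choose the $\omega_k$ \emph{real}, that
is, fixed by this involution. Then $\omega_k^2$ lies in the real part
$V_\RR$ of $V$ and is well defined up to a positive factor. Orient $V_\RR$.
By Lemma~\ref{basis}, every ordered Fano triple gets a sign
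$$
\varepsilon(i,j,k)=\sign\det(\omega_i^2,\omega_j^2,\omega_k^2)=\pm1 .
$$
Replacing $\tilde c$ by $e\tilde c$ multiplies each $\omega_k^2$ by
$\alpha_k(e)$. This does not change $\varepsilon$, since
$\alpha_i\alpha_j\alpha_k=1$. Reversing the orientation changes
$\varepsilon$ to $-\varepsilon$.

Call a Fano triple $T$ \emph{distinguished} if $g_T$ preserves some
connected component of the fixed set of some lift of $c$.

\subsection{Invariance}

\begin{prop}\label{invariant}
Let $(X,c)$ and $(X',c')$ be deformation equivalent Campedelli surfaces
with pure real structures, their covering groups being identified with $G$.
Then there are a sign $\eta$ and a permutation $h$ of $\{1,\dots,7\}$ such
that $h$ takes Fano triples to Fano triples, takes the distinguished
triples of $X$ to those of $X'$, and
$$
\varepsilon'(h(i),h(j),h(k))=\eta\,\varepsilon(i,j,k)
$$
for all ordered Fano triples.
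\end{prop}

\begin{proof}
Let $Z\to D$ be a real deformation with $X$ as a real fiber. All its fibers
are Campedelli surfaces. Indeed, they have the same oriented topology and
the same plurigenera as $X$, and a surface of general type with
$P_2=K^2+\chi$ is minimal. The universal covering $\widetilde Z\to Z$
restricts to the universal covering of each fiber. The action of $G$ and
the lift $\tilde c$ extend to $\widetilde Z$. By uniqueness of lifts,
$\tilde c$ is still an involution commuting with $G$. So all real fibers
are pure, and by Ehresmann's theorem they have the same distinguished
triples.

By Grauert's theorem, the spaces $\CC\omega_k$ and $V$ form vector bundles
over $D$. Over the interval $D\cap\RR$ their real parts are real vector
bundles, so the real forms $\omega_k\ne0$ and the orientation of $V_\RR$
can be chosen continuously. By Lemma~\ref{basis} the determinants never
vanish. Hence $\varepsilon$ is constant.

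In this way we carry the identification with $G$ and the orientation along
a chain of real deformations from $X$ to $X'$. At the end they differ from
the given ones by an automorphism of $G$ and a sign, which give $h$ and
$\eta$.
\end{proof}

\section{Diffeomorphisms of real Campedelli surfaces}

\subsection{A family of intersections of quadrics}\label{family}
We use the classical construction of Campedelli surfaces from seven lines
(cf.\ \cite{Mi}, \cite{KK}). For small $t=(t_1,\dots,t_4)\in\CC^4$ put
\begin{gather*}
l_1=z_1,\qquad l_2=z_2,\qquad l_3=z_3,\qquad l_4=z_1+z_2+z_3,\\
l_5=(1+t_2)z_1-t_1z_2+z_3,\qquad l_6=t_3z_1+(1-t_4)z_2+z_3,\\
l_7=-2z_1-z_2+z_3 .
\end{gather*}
Writing $[ijk]=\det(l_i,l_j,l_k)$, we have
\begin{equation}\label{dets}
\begin{gathered}
{}[127]=1,\qquad [347]=1,\qquad [567]=4+O(|t|),\\
[135]=t_1,\qquad [245]=t_2,\qquad [236]=t_3,\qquad [146]=t_4 .
\end{gathered}
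\end{equation}
For $t=0$, the following table gives the values of the seven forms at all
the points where two of the first six lines $l_k=0$ meet.
\begin{equation}\label{points}
\begin{array}{c|rrrrrrr}
\text{point}&l_1&l_2&l_3&l_4&l_5&l_6&l_7\\ \hline
135&0&1&0&1&0&1&-1\\
245&1&0&-1&0&0&-1&-3\\
236&1&0&0&1&1&0&-2\\
146&0&1&-1&0&-1&0&-2\\ \hline
12&0&0&1&1&1&1&1\\
34&1&-1&0&0&1&-1&-1\\
56&1&1&-1&1&0&0&-4
\end{array}
\end{equation}
So for $t=0$ exactly four triples of lines are concurrent. By \eqref{dets},
no three lines are concurrent if $t$ is small and all $t_j\ne0$. We call
such $t$ \emph{admissible}.

Define $Y_t\subset\PP^6$ by the four equations
$$
Q_k(w,t):=w_k^2-l_k(w_1^2,w_2^2,w_3^2)=0,\qquad k=4,5,6,7,
$$
and regard $Q(\cdot,t)=(Q_4,\dots,Q_7)$ as a section of $\OO(2)^{\oplus4}$.
The map $w\mapsto z=(w_1^2:w_2^2:w_3^2)$ is a finite surjection
$Y_t\to\PP^2$. The linear combinations of the $Q_k$ are the forms
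$\sum_{k=1}^7a_kw_k^2$ with $\sum a_kl_k=0$, and the differential of such a
form vanishes at $w$ if and only if all $a_kw_k=0$. Hence $Q(\cdot,t)$ is
transversal to the zero section at $w\in Y_t$ if and only if the forms
$l_k$ vanishing at $z$ are linearly independent. For admissible $t$ this
holds everywhere. For $t=0$ it holds outside the finite set
$\Sigma\subset Y_0$ lying over the four triple points.

Let $G$ act by $w_k\mapsto\alpha_k(e)w_k$, and let $t$ be admissible. A
fixed point of $g_T$ in $\PP^6$ has at least three zero coordinates, so $G$
acts freely on $Y_t$. The smooth complete intersection $Y_t$ is simply
connected and has canonical bundle $\OO(1)$, of square $16$. A basis of its
canonical forms is given by the residues
$$
\omega_k=\operatorname{Res}\frac{w_k\,\Omega}{Q_4Q_5Q_6Q_7},\qquad
\Omega=\sum_{j=1}^7(-1)^jw_j\,
dw_1\wedge\dots\wedge\widehat{dw_j}\wedge\dots\wedge dw_7 .
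$$
As $\Omega$ is $G$-invariant, $\omega_k$ has character $\alpha_k$. It
follows that $X_t=Y_t/G$ is a Campedelli surface. The admissible $t$ form a
product of punctured discs, so all the $X_t$ lie in one complex deformation
class.

If $t$ is also real, $\conj:w\mapsto\bar w$ induces a pure real structure
$c_t$ on $X_t$, and the forms $\omega_k$ are real. The correspondence
$\omega_k^2\leftrightarrow l_k$ identifies $V_\RR$ with the space of real
linear forms in $z$. Thus we may take
\begin{equation}\label{signs}
\varepsilon(i,j,k)=\sign\,[ijk].
\end{equation}

\subsection{Going around the singular points}
It is a familiar principle that non-real singular points can be bypassed
through complex values of the parameters, provided conjugate values are
used near conjugate points. Here one cut-off function is enough to do so.

\begin{prop}\label{diffeo}
For small $\delta>0$, the sixteen real surfaces $(X_t,c_t)$ with
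$t\in\{\pm\delta\}^4$ are equivariantly diffeomorphic.
\end{prop}

\begin{proof}
Represent a point of $\Sigma$ by a vector $w$ such that
$(w_1^2,\dots,w_7^2)$ is one of the first four rows of \eqref{points}. This
vector is unique up to sign, so the product of its four nonzero coordinates
is well defined. The product is $G$-invariant, because the zero coordinates
form a Fano triple. By \eqref{points} its square is negative. The sign of
its imaginary part therefore splits $\Sigma$ into two disjoint
$G$-invariant sets $\Sigma_+$ and $\Sigma_-$, exchanged by $\conj$.

Choose a smooth function $\rho:\PP^6\to\RR$ equal to $\pm1$ near
$\Sigma_\pm$. Average it over $G$ and then replace it by
$(\rho-\rho\circ\conj)/2$. Now $\rho$ is $G$-invariant,
$\rho(\bar w)=-\rho(w)$, and $\rho$ is locally constant with values $\pm1$
on an open set $U\supset\Sigma$. For $\theta\in\RR^4$ consider the smooth
section
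$$
S_\theta(w)=Q(w,\tau(w)),\qquad
\tau_j(w)=\delta\,(\cos\theta_j+i\rho(w)\sin\theta_j),
$$
of $\OO(2)^{\oplus4}$. Its zero set $M_\theta$ is invariant under $G$. It
is also invariant under $\conj$, since $Q$ has real coefficients and
$\tau(\bar w)=\overline{\tau(w)}$.

For small $\delta$, every $S_\theta$ is transversal to the zero section.
Indeed, on $U$ it locally coincides with $Q(\cdot,t)$, where
$t_j=\delta\exp(\pm i\theta_j)$, and this $t$ is admissible. On the compact
set $\PP^6\setminus U$ the section $Q(\cdot,0)$ is transversal, and
$S_\theta\to Q(\cdot,0)$ in the $C^1$-topology as $\delta\to0$, uniformly
in $\theta$.

Thus the $M_\theta$ are the fibers of a proper submersion over $\RR^4$ with
a fiberwise action of $G\times\langle\conj\rangle$. By Ehresmann's theorem
they are equivariantly diffeomorphic. For $\theta\in\{0,\pi\}^4$ they are
the sixteen surfaces $Y_t$, and it remains to divide by $G$.
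\end{proof}

\section{DIF $\ne$ DEF}

\subsection{Real points}

\begin{lem}\label{real}
For sufficiently small real admissible $t$, the distinguished triples of
$(X_t,c_t)$ are $127$ and $347$.
\end{lem}

\begin{proof}
A fixed point of the lift $e\circ\conj$ is represented by a vector $w$,
unique up to a real factor, such that $w_k$ is real if $\alpha_k(e)=1$ and
imaginary if $\alpha_k(e)=-1$. In terms of $x_k=|w_k|^2\ge0$, the equations
of $Y_t$ read $x_k=\alpha_k(e)\,l_k(e_1x_1,e_2x_2,e_3x_3)$, and
$(x_1,x_2,x_3)\ne0$. For $t=0$ these equations are
\begin{align*}
x_4&=e_2e_3x_1+e_1e_3x_2+e_1e_2x_3, & x_5&=e_3x_1+e_1x_3,\\
x_7&=-2e_2x_1-e_1x_2+e_1e_2e_3x_3, & x_6&=e_3x_2+e_2x_3 .
\end{align*}
For six values of $e$ they make a nonnegative number negative:
$$
\begin{array}{c|rcl}
(+,+,-)&x_7&=&-2x_1-x_2-x_3\\
(-,-,-)&x_5+x_6&=&-x_1-x_2-2x_3\\
(+,-,-)&x_5+2x_6&=&-x_1-2x_2-x_3\\
(-,+,-)&2x_5+x_6&=&-2x_1-x_2-x_3\\
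(-,-,+)&3x_4+2x_5+2x_6&=&-x_1-x_2-x_3\\
(-,+,+)&3x_4+2x_7&=&-x_1-x_2-5x_3 .
\end{array}
$$
The coefficients on the right stay negative for small real $t$, so these
six lifts have no fixed points.

For $e=(+,+,+)$ put $T=127$, and for $e=(+,-,+)$ put $T=347$. For $t=0$ the
equations are equivalent, respectively, to
\begin{gather*}
x_3=2x_1+x_2+x_7,\quad x_4=x_1+x_2+x_3,\quad x_5=x_1+x_3,\quad x_6=x_2+x_3;\\
x_1=2x_3+x_4+x_7,\quad x_2=x_1+x_3+x_4,\quad x_5=x_1+x_3,\quad x_6=x_1+x_4.
\end{gather*}
In both cases they express each $x_k$ with $k\notin T$ through the three
$x_j$ with $j\in T$, all three coefficients being positive. This, too,
persists for small real $t$. Hence, on the fixed set, $(w_j)_{j\in T}$ runs
over a copy of $\RR^3\setminus\{0\}$, while the other four coordinates are
nonzero and determined up to sign. So the components of the fixed set
correspond to the choices of these four signs, up to a simultaneous change.
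An element of $G$ preserves a component if and only if the four characters
$\alpha_k$, $k\notin T$, agree on it. The only such elements are $1$ and
$g_T$.
\end{proof}

\subsection{Eight surfaces}

\begin{thm}\label{main}
For small $\delta>0$, the eight real Campedelli surfaces $(X_t,c_t)$ with
$t=(\delta,\pm\delta,\pm\delta,\pm\delta)$ lie in one complex deformation
class and are equivariantly diffeomorphic. No two of them are deformation
equivalent as real surfaces.
\end{thm}

\begin{proof}
The first assertion was proved in Subsection~\ref{family} and
Proposition~\ref{diffeo}. Suppose that the surfaces with parameters $t$ and
$t'$ are deformation equivalent, and take $h$ and $\eta$ from
Proposition~\ref{invariant}. The signs are given by \eqref{dets} and
\eqref{signs}.

By Lemma~\ref{real}, $h$ preserves the pair of triples $127$, $347$. So it
fixes $7$, preserves $\{5,6\}$, and preserves or exchanges $\{1,2\}$ and
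$\{3,4\}$. On both surfaces the ordered triples $(1,2,7)$, $(3,4,7)$,
$(5,6,7)$ have sign $+1$. If $\eta=-1$, then $h$ reverses the order in each
of the three pairs, and so takes the Fano triple $135$ to $246$, which is
not a Fano triple. Therefore $\eta=1$ and $h$ preserves the order in each
pair. Thus $h$ is either the identity or $(1\,3)(2\,4)$.

In the second case $h$ takes $(1,3,5)$, of sign $\sign t_1=1$, to
$(3,1,5)$, of sign $-\sign t_1'=-1$, which is impossible. So $h$ is the
identity, and the second line of \eqref{dets} gives
$\sign t_j=\sign t_j'$ for all $j$. Hence $t=t'$.
\end{proof}

\section{Concluding remarks}

\subsection{The classification}
A reader who grants Miyaoka's theorem, as is done in \cite{KK}, can skip
the proof of Lemma~\ref{basis}. By that theorem the forms $\omega_k$ embed
the canonical model of $Y$, on which $G$ acts freely, as an intersection of
four diagonal quadrics. If the three squares indexed by a Fano triple $T$
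were dependent, they would have a common zero there, and $g_T$ would fix
it. The direct proof shows that the classification is not needed.

\subsection{The other triples}
Three lines whose indices do not form a Fano triple can become concurrent
in a deformation, and the canonical model then acquires a node. This is why
\cite{KK}, where the whole arrangement serves as the invariant, has to
study such points. Our invariant ignores those $28$ determinants. It is
coarser, and it is not meant to recover the further results of \cite{KK} on
the enumeration of real deformation classes.

\end{document}
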